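\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SH}{\mathcal{SH}_m}
\newcommand{\HH}{\operatorname{H}_m}
\newcommand{\HB}{\operatorname{H}^{\beta}_m}
\newcommand{\CAP}{\operatorname{Cap}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A Frostman Theorem for Complex Hessian Capacities]{A Frostman Theorem and Trace Inequalities for Complex Hessian Capacities}
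\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the complex $m$-Hessian capacity, $m<n$, in terms of the Euclidean metric and the Bedford--Taylor capacity. Using a partial balayage for the Hessian operator, we decompose an arbitrary compact set into pieces whose Bedford--Taylor capacities, weighted by their scales, are controlled by its Hessian capacity. This gives a Frostman theorem for $m$-polar sets, and a characterization of the measures that satisfy a trace inequality with exponent greater than $m+1$. We also prove a sharp form of B\l ocki's integrability conjecture for a large class of singular measures, and show that a generic real submanifold is $m$-polar exactly when its codimension is at least $2m$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In his thesis of 1935, Otto Frostman showed that Hausdorff dimension decides whether a compact set is polar, except at one critical value~\cite{Fro35}. Metric descriptions of capacity have since become a basic part of nonlinear potential theory, through the trace theorem of Adams~\cite{Ada71} and the inequality of Wolff~\cite{HW83}; see~\cite{AH96}. For the real Hessian operators, such descriptions are due to Labutin~\cite{Lab02} and to Phuc and Verbitsky~\cite{PV08}. We study the corresponding problem for the complex Hessian operator
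\[
\HH(u)=(dd^cu)^m\wedge\beta^{n-m},\qquad \beta=dd^c|z|^2,
\]
and its capacity $\CAP_m$. Throughout the paper,
\[
1\leq m<n,\qquad d=2(n-m),
\]
and $\B$ is the unit ball of $\C^n$.

The potential theory of this operator was initiated by B\l ocki~\cite{Blo05} and developed in~\cite{DK14,Lu15,SA12}. Many of its results are expressed through $m$-polar sets or through domination by $\CAP_m$. For instance, \AA hag, Czy\.z, Lu, and Rashkovskii~\cite{ACLR} use envelopes to split a solution of $\HH(u)=\mu$ according to the $m$-polar and the non $m$-polar parts of $\mu$. To apply such results, one must be able to estimate the capacity of a given set.

A small ball of radius $r$ has capacity comparable to $r^d$, so sets of dimension less than $d$ are $m$-polar. For $m\geq2$ there is no converse, because a complex hypersurface has dimension $2n-2>d$ and is $m$-polar. A set can therefore be small for a metric reason or for a pluricomplex one. Our main result says that these two reasons, combined over all scales, are the only ones.

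Let $\D$ be the family of half-open dyadic cubes $Q\subset\C^n$ of side $\ell(Q)\leq1$, and let $B_Q\supset Q$ be the concentric open ball of radius $n\ell(Q)$. For a Borel set $E\subset Q$, put
\[
\cp_Q(E)=\CAP_n(E,2B_Q).
\]
This is the Bedford--Taylor capacity of $E$ at the scale of $Q$. It is invariant under dilations and bounded by a dimensional constant. We use it as a weight in the Hausdorff content:
\[
\mathcal P^s(K)=\inf\Big\{\sum_i\ell(Q_i)^s\cp_{Q_i}(E_i)\ :\ K\subset\bigcup_iE_i,\ \ E_i\subset Q_i\in\D\Big\}.
\]

\bigskip

\noindent{\bf Theorem~A.} \emph{Let $K\subset\B$ be compact, and let $M>\CAP_m(K,\B)$. There are Borel sets $E_{Q,k}\subset Q$, indexed by $Q\in\D$ and integers $k\geq1$, such that
\begin{enumerate}
\item $\sum_{Q,k}4^{-k}\one_{E_{Q,k}}\geq\frac18$ on $K$;
\item $\sum_{Q,k}4^{-(m+1)k}\,\ell(Q)^d\cp_Q(E_{Q,k})\leq C(n,m)\,M$.
\end{enumerate}
Moreover, for $K\subset\frac12\B$ and $s>d$,
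\[
C(n,m,s)^{-1}\,\mathcal P^s(K)\leq\CAP_m(K,\B)\leq C(n,m)\,\mathcal P^d(K).
\]}

\medskip

The number $\dim_{\mathcal P}K=\inf\{s>0:\mathcal P^s(K)=0\}$ is defined without reference to $m$. By Theorem~A, the set $K$ is $m$-polar if $\dim_{\mathcal P}K<2(n-m)$, and it is not $m$-polar if $\dim_{\mathcal P}K>2(n-m)$. As in Frostman's theorem, we make no assertion in the case of equality. If each $E_{Q,k}$ is required to be empty or equal to $Q$, then (1) and (2) give the dyadic form of the Bessel capacity with indices $\frac{2m}{m+1}$ and $m+1$. That is the capacity which governs the real Hessian operator in~\cite{PV08}.

Wang and Zhou~\cite{WZ} proved that a trace inequality for the complex Hessian energy is equivalent to domination of the measure by a power of $\CAP_m$. For Lebesgue measure, Dinew and Ko\l odziej~\cite{DK14} obtained such a domination by comparison with the Monge--Amp\`ere equation. As noted in \cite[Remark~1.5]{WZ}, the pointwise comparison of the two equations is not available for a general measure. Theorem~A replaces it, with no loss in the exponent.

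\bigskip

\noindent{\bf Theorem~B.} \emph{Let $\mu$ be a finite measure with compact support in an $m$-hyperconvex domain $\Omega\subset\B$, and let $\kappa>1$. The following are equivalent, each inequality being required for some finite constant:
\begin{enumerate}
\item $\mu(E)\leq A_1\big(\ell(Q)^d\cp_Q(E)\big)^\kappa$ for all $Q\in\D$ and Borel sets $E\subset Q$;
\item $\mu(E)\leq A_2\CAP_m(E,\Omega)^\kappa$ for all Borel sets $E\subset\Omega$;
\item $\int_\Omega(-u)^{\kappa(m+1)}d\mu\leq A_3\big(\int_\Omega(-u)\HH(u)\big)^\kappa$ for all $u\in\mathcal E^0_m(\Omega)$.
\end{enumerate}}

\medskip

This is the analogue of Adams' theorem. Condition (1) involves only plurisubharmonic functions. For $m\geq2$ it is not enough to test it on $E=Q$, as the volume measure of a complex hyperplane shows.

B\l ocki~\cite{Blo05} conjectured that every $m$-subharmonic function lies in $L^p_{\rm loc}$ for $p<\frac{nm}{n-m}$. After the partial results of~\cite{DK14,AC20}, the conjecture was recently proved by Pang, Sun, Wang, and Zhou~\cite{PSWZ}. Their theorem in $\C^n$ is the case of Lebesgue measure, with $s=2n$, of the following result.

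\bigskip

\noindent{\bf Theorem~C.} \emph{Let $\mu$ be a finite measure with compact support in a domain $\Omega\subset\B$, and let $s>d$. Assume that $\mu(B(z,r))\leq Cr^s$ for all balls, and that $\mu\leq C_N\CAP_n(\cdot,\B)^N$ for every $N$. Then, for $0<p<ms/d$,
\[
\Big(\int|u|^p\,d\mu\Big)^{1/p}\leq C_p\|u\|_{L^1(\Omega)}\qquad\text{for all } u\in\SH(\Omega),\ u\leq0.
\]}

\medskip

The second hypothesis holds for every moderate measure, and in particular for Monge--Amp\`ere measures of H\"older continuous functions. The exponent is sharp: testing the conclusion on $-|\cdot-z|^{-d/m}$ gives $\mu(B(z,r))\leq Cr^{pd/m}$.

A real submanifold is \emph{generic} if none of its tangent spaces lies in a complex hyperplane. By theorems of Pinchuk~\cite{Pin74} and Sadullaev~\cite{Sad76}, subsets of positive volume of such a manifold are not pluripolar. Singularities of $m$-subharmonic functions along complex submanifolds were studied in~\cite{CM}. For generic submanifolds, we combine our results with an estimate of Vu~\cite{Vu18}.

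\bigskip

\noindent{\bf Theorem~D.} \emph{Let $Y\subset\B$ be a generic $C^3$ submanifold of real codimension $q\geq1$. Then $Y$ is $m$-polar if and only if $q\geq2m$. If $q<2m$, then $m$-polar sets have zero volume in $Y$, and $\SH(\B)\subset L^p_{\rm loc}(Y)$ holds exactly when}
\[
p<\frac{m(2n-q)}{2(n-m)}.
\]

\medskip

Let us explain the proof of Theorem~A. We raise the capacitary potential $u$ of $K$ until its Hessian no longer exceeds a prescribed level $\Lambda$, in the order defined by the cone of $m$-positive forms. As $\Lambda$ runs through the powers of $4$, this writes $-u$ as a sum of non-negative increments whose energies are summable. We then take quasi-plurisubharmonic envelopes below the negatives of these increments. At a contact point, at most $m-1$ eigenvalues of the envelope can be much larger than $\Lambda$. Its Monge--Amp\`ere measure is therefore controlled by its Hessian measure, which is the reverse of the usual inequality between the two.

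Section~\ref{sec:prelim} collects the background on capacities. The decomposition of $u$ is constructed in Section~\ref{sec:balayage}, and the estimate for envelopes is proved in Section~\ref{sec:envelopes}. Theorems~A and~B follow in Section~\ref{sec:decomposition}. Section~\ref{sec:integrability} contains the proofs of Theorems~C and~D.

\section{Hessian operators and capacities}\label{sec:prelim}

We first fix the notation and recall some standard facts, for which we refer to \cite{BT82,Blo05,GZ17,Lu15,LN15,SA12}. All measures are positive Borel measures. Unless otherwise indicated, the constants $C,c>0$ depend only on $n$ and $m$.

Let $\Gamma_m$ be the closed convex cone of real $(1,1)$-forms $\alpha$ such that $\alpha^j\wedge\beta^{n-j}\geq0$ for $1\leq j\leq m$, and let $\Gamma_m^\circ$ be its interior. The cone $\Gamma_m$ contains the semipositive forms, and $\Gamma_m+\Gamma_m^\circ\subset\Gamma_m^\circ$. A subharmonic function is \emph{$m$-subharmonic} if its standard regularizations $u_\varepsilon$ satisfy $dd^cu_\varepsilon\in\Gamma_m$. We write $u\in\SH(\Omega)$, and we exclude $u\equiv-\infty$. A closed $(1,1)$-current is called \emph{$m$-positive} if its local potentials are $m$-subharmonic. A set is \emph{$m$-polar} if it is locally contained in the set where such a function equals $-\infty$.

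A bounded domain is \emph{$m$-hyperconvex} if it has a continuous negative $m$-subharmonic exhaustion function. The class $\mathcal E_m^0(\Omega)$ consists of the bounded $u\in\SH(\Omega)$ that tend to $0$ at $\partial\Omega$ and have finite Hessian mass.

The Hessian measures of bounded $m$-subharmonic functions vanish on $m$-polar sets, converge weakly under uniform convergence, and satisfy the comparison principle. For $C^{1,1}$ functions they are given by the pointwise formula. We shall also use the maximum principle \cite[Theorem~3.3]{ACLR}: for bounded $m$-subharmonic functions $u\leq v$,
\begin{equation}\label{eq:maxprinciple}
\one_{\{u=v\}}\HH(u)\leq\one_{\{u=v\}}\HH(v).
\end{equation}
The Chern--Levine--Nirenberg inequalities state that, for $L\Subset U$, $u,w\in\SH(U)$ with $|w|\leq1$, and $1\leq j\leq m$,
\begin{equation}\label{eq:CLN}
\int_L|u|\HH(w)+\int_Ldd^cu\wedge(dd^cw)^{j-1}\wedge\beta^{n-j}\leq C(L,U)\|u\|_{L^1(U)}.
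\end{equation}

For $1\leq j\leq n$ and a Borel set $E\subset\Omega$, put
\[
\CAP_j(E,\Omega)=\sup\Big\{\int_E\operatorname{H}_j(w):w\in\mathcal{SH}_j(\Omega),\ -1\leq w\leq0\Big\}.
\]
This set function is countably subadditive and inner regular, and it decreases as $\Omega$ grows. If $\Omega$ is $j$-hyperconvex, it is continuous along decreasing sequences of compact sets, and it vanishes on a compact set $K$ exactly when $K$ is $j$-polar. In this case the relative extremal function $u_K$ belongs to $\mathcal E_j^0(\Omega)$, takes values in $[-1,0]$, and has total mass $\CAP_j(K,\Omega)$. It equals $-1$ in the interior of $K$, and on $K$ outside a $j$-polar set.

\begin{lemma}\label{lem:cap}
Let $B,B'$ be open balls of radii $r\geq r'$, and let $E$ be a Borel set.
\begin{enumerate}
\item If $E\subset B\cap B'$, then $\CAP_n(E,2B')\leq C\big(1+\log\frac r{r'}\big)^n\CAP_n(E,2B)$.
\item If $E\subset B$, then $\CAP_m(E,2B)\leq Cr^d\CAP_n(E,2B)$.
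\item Let $F\subset\Omega$ be compact and $j\in\{m,n\}$. If $Q\in\D$ and $E\subset Q\cap F$, then
\[
\CAP_j(E,\Omega)\leq C(F,\Omega)\,\ell(Q)^{2(n-j)}\cp_Q(E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (1).} Let $a$ be the center of $B'$, and put
\[
\psi(z)=\frac{\log(|z-a|/r')}{\log(3/2)}-1.
\]
If $-1\leq w\leq0$ is plurisubharmonic in $2B'$, then $\max(w,\psi)$ extends by $\psi$ to a plurisubharmonic function on $\C^n$. The extension equals $w$ on $B'$, and its oscillation on $2B$ is at most $C(1+\log(r/r'))$. The claim follows.

\emph{Part (2).} We may assume that $B=\B$ and that $E$ is compact. Let $u$ be the plurisubharmonic relative extremal function of $E$ in $2\B$. We use the integration by parts of~\cite{Blo93}. Let $-1\leq w\leq0$ be $m$-subharmonic, and let $S$ be a closed positive $(n-1,n-1)$-current formed from $dd^cw$, $dd^cu$, and $\beta$, with $dd^cw\wedge S\geq0$. For $p\geq2$, the inequality $-dd^c(-u)^p\leq p(-u)^{p-1}dd^cu$ gives
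\[
\int(-u)^p\,dd^cw\wedge S\leq p\int(-u)^{p-1}dd^cu\wedge S.
\]
Boundary terms are avoided by first replacing $-u$ with $\max(-u-\varepsilon,0)$. Apply this $m$ times with $w$, and then $n-m$ times with $|z|^2/4-1$. We obtain
\[
\int_E\HH(w)\leq\int(-u)^{n+1}\HH(w)\leq C\int(-u)(dd^cu)^n\leq C\CAP_n(E,2\B).
\]

\emph{Part (3).} Choose a dyadic number $\ell_0\leq1$ such that $2B_Q\subset\Omega$ whenever $Q$ meets $F$ and $\ell(Q)\leq\ell_0$. For these cubes the claim follows from (2) and the monotonicity in the domain. A larger cube is a union of at most $\ell_0^{-2n}$ cubes of side $\ell_0$, and we apply (1) to each of them.
\end{proof}

A measure $\mu$ with compact support in $\B$ is \emph{moderate} if, for some $a>0$, the integrals $\int e^{-a\varphi}d\mu$ are uniformly bounded over all $\varphi$ in the Lelong class with $\sup_\B\varphi=0$. Lebesgue measure is moderate on compact sets by Skoda's theorem. The same holds for $(dd^c\varphi)^n$ when $\varphi$ is plurisubharmonic and H\"older continuous~\cite{DNS10}, and for the volume measure of a generic $C^3$ submanifold \cite[Corollary~1.2]{Vu18}.

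The Alexander--Taylor inequality~\cite{AT84} states that the global extremal function of a compact set $K\subset\B$ satisfies $\sup_\B V_K\geq c\CAP_n(K,\B)^{-1/n}$. Hence a moderate measure satisfies
\begin{equation}\label{eq:moderate}
\mu(E)\leq C\exp\big(-c\CAP_n(E,\B)^{-1/n}\big)\leq C_N\CAP_n(E,\B)^N
\end{equation}
for every $N$, with constants depending on $\mu$.

To avoid boundary terms, we carry out the main construction on the flat torus
\[
X=\C^n/(8n\mathbb Z)^{2n},
\]
which we identify with $[-4n,4n)^{2n}$. The cubes of each generation of $\D$ tile $X$, and the balls $\B$ and $2B_Q$ embed in $X$. A function $w$ on $X$ is \emph{$(\beta,m)$-subharmonic} if $\beta_w=\beta+dd^cw$ is $m$-positive, and then we write $\HB(w)=\beta_w^m\wedge\beta^{n-m}$.

\begin{lemma}\label{lem:envelope}
Let $h$ be semiconcave on $X$, let $\Lambda>0$, and let $1\leq j\leq n$. Let $w$ be the largest function below $h$ for which $\Lambda\beta+dd^cw$ is $j$-positive. Then $w\in C^{1,1}(X)$, and $(\Lambda\beta+dd^cw)^j\wedge\beta^{n-j}$ is carried by $\{w=h\}$.
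\end{lemma}

\begin{proof}
There is a constant $L$ such that $\frac12(w(\cdot+a)+w(\cdot-a))-L|a|^2\leq h$ for all $a\in\C^n$. The left-hand side is a competitor, so it is at most $w$. The real Hessian of $w$ is therefore bounded above. Since $\Delta w$ is bounded below, $w\in C^{1,1}$. The last assertion is the usual balayage property of envelopes; see \cite{LN15} and \cite[Theorem~4.2]{ACLR}.
\end{proof}

\section{Partial balayage}\label{sec:balayage}

In classical potential theory, partial balayage spreads out a measure until its density is at most a given constant, and leaves the potential unchanged away from the region where this bound is attained; see Gustafsson and Sakai~\cite{GS94}. We need a version for the Hessian operator. The bound will be imposed on the form $dd^cw$, in the following viscosity sense, rather than on the density of $\HH(w)$.

\begin{definition}
Let $\Lambda\geq0$. A continuous function $h$ is a \emph{$\Lambda$-supersolution} on an open set $U$ if
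\[
dd^c\psi(z)-\Lambda\beta\notin\Gamma_m^\circ
\]
whenever $\psi$ is of class $C^2$ and $h-\psi$ has a local minimum at $z\in U$.
\end{definition}

A $\Lambda$-supersolution is also a $\Lambda'$-supersolution for every $\Lambda'\geq\Lambda$.

For the rest of this section, fix a $(\beta,m)$-subharmonic function $u\in C^{1,1}(X)$ with $-1\leq u\leq0$. For $\Lambda\geq1$, let $\mathcal V_\Lambda$ be the family of continuous functions $w$ on $X$ such that
\[
u\leq w\leq0,\qquad\beta_w-\Lambda\beta\ \text{ is $m$-positive on }\{w>u\}.
\]
This family contains $u$. We put $v_\Lambda=\sup\mathcal V_\Lambda$.

\begin{lemma}\label{lem:balayage}
The functions $v_\Lambda$ have the following properties.
\begin{enumerate}
\item $v_\Lambda\in\mathcal V_\Lambda$, and $v_\Lambda$ is $(\beta,m)$-subharmonic.
\item $v_\Lambda$ decreases in $\Lambda$, $v_1=0$, and $v_\Lambda=u$ for large $\Lambda$.
\item $v_\Lambda$ is a $(\Lambda-1)$-supersolution on $X$.
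\item $v_{4\Lambda}-v_\Lambda$ is a $3\Lambda$-supersolution on $\{v_\Lambda>u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (1).} The family $\mathcal V_\Lambda$ is closed under maxima. Indeed, near a point where $\max(w_1,w_2)>u$, either both functions exceed $u$, or the maximum coincides with the one that does.

Let $L$ be a Lipschitz constant for $u$, and let $w\in\mathcal V_\Lambda$ and $a\in\C^n$. The inequality $w(z+a)-L|a|>u(z)$ implies $w(z+a)>u(z+a)$. Hence $\max(u,w(\cdot+a)-L|a|)\in\mathcal V_\Lambda$, and $v_\Lambda$ is $L$-Lipschitz. By Dini's theorem, $v_\Lambda$ is the uniform limit of an increasing sequence in $\mathcal V_\Lambda$. It follows that $v_\Lambda\in\mathcal V_\Lambda$.

For $\varepsilon>0$, the function $\max(u,v_\Lambda-\varepsilon)$ is $(\beta,m)$-subharmonic on $\{v_\Lambda>u\}$, and equals $u$ near the complement of this set. Letting $\varepsilon\to0$ completes the proof of (1).

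\emph{Part (2).} The families $\mathcal V_\Lambda$ decrease, and $0\in\mathcal V_1$. If $dd^cu\leq(\Lambda-2)\beta$, then $v_\Lambda-u$ is strictly subharmonic where it is positive. It cannot have a positive maximum, so $v_\Lambda=u$.

\emph{Part (3).} Suppose that $\psi\leq v_\Lambda$ near $z_0$, with equality at $z_0$, and that $dd^c\psi(z_0)-(\Lambda-1)\beta\in\Gamma_m^\circ$. Then $\Delta\psi(z_0)>0$, so $z_0$ is not a local maximum of $\psi$. Consequently $v_\Lambda(z_0)<0$. For small $\delta,r>0$, the function
\[
\tilde\psi=\psi+\delta\big(r^2/2-|z-z_0|^2\big)
\]
is negative on $B(z_0,r)$ and satisfies $\beta_{\tilde\psi}-\Lambda\beta\in\Gamma_m$ there. It is smaller than $v_\Lambda$ near the boundary of this ball. As in Part (1), the function $\max(v_\Lambda,\tilde\psi)$, extended by $v_\Lambda$, belongs to $\mathcal V_\Lambda$. It exceeds $v_\Lambda$ at $z_0$, which is impossible.

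\emph{Part (4).} Suppose that $v_{4\Lambda}-v_\Lambda-\psi$ has a local minimum at a point $z_0\in\{v_\Lambda>u\}$, and that $dd^c\psi(z_0)-3\Lambda\beta\in\Gamma_m^\circ$. After subtracting $\delta|z-z_0|^2$ from $\psi$, we may assume that the minimum is strict. The standard regularizations $v^\varepsilon$ of $v_\Lambda$ satisfy $dd^cv^\varepsilon-(\Lambda-1)\beta\in\Gamma_m$ near $z_0$. The function $v_{4\Lambda}-(v^\varepsilon+\psi)$ has a local minimum at some $z_\varepsilon\to z_0$, and for small $\varepsilon$,
\[
dd^c(v^\varepsilon+\psi)(z_\varepsilon)-(4\Lambda-1)\beta\in\Gamma_m+\Gamma_m^\circ\subset\Gamma_m^\circ.
\]
This contradicts (3) for $v_{4\Lambda}$.
\end{proof}

We now show that the energies of the increments are summable.

\begin{lemma}\label{lem:energy}
For $j\geq0$, put $g_j=v_{4^j}-v_{4^{j+1}}$ and $\mu_j=\HB(v_{4^{j+1}})$. Then $0\leq g_j\leq1$, $\sum_jg_j=-u$, and
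\[
\sum_{j\geq0}\int_Xg_j\,d\mu_j\leq(m+1)\int_X(-u)\HB(u).
\]
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma~\ref{lem:balayage}(2). Consider the energy $\mathbf E(w)=\sum_{i=0}^m\int_Xw\,\beta_w^i\wedge\beta^{n-i}$. For bounded $(\beta,m)$-subharmonic functions $w\geq w'$, integration by parts gives
\[
\mathbf E(w)-\mathbf E(w')=\sum_{i=0}^m\int_X(w-w')\,\beta_w^i\wedge\beta_{w'}^{m-i}\wedge\beta^{n-m}\geq\int_X(w-w')\HB(w').
\]
The sum in the lemma is thus at most $\mathbf E(0)-\mathbf E(u)=\sum_{i=0}^mI_i$, where $I_i=\int_X(-u)\beta_u^i\wedge\beta^{n-i}$. Finally, for $i<m$ we have
\[
I_{i+1}-I_i=\int_Xdu\wedge d^cu\wedge\beta_u^i\wedge\beta^{n-i-1}\geq0.\qedhere
\]
\end{proof}

\section{Plurisubharmonic envelopes of supersolutions}\label{sec:envelopes}

Estimating the Monge--Amp\`ere measure of an envelope on its contact set is the idea behind the Alexandrov maximum principle. Quasi-plurisubharmonic envelopes were used in this way by Guedj and Lu~\cite{GL}. Here the method bounds the Bedford--Taylor capacity of the sublevel sets of a supersolution.

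\begin{theorem}\label{thm:key}
Let $\Lambda>0$, and let $h\in C(X)$ be a $3\Lambda$-supersolution on $\{h<0\}$. Let $\varphi$ be the largest function below $\min(h,0)$ such that $T=\Lambda\beta+dd^c\varphi\geq0$. If $\ell\leq1$ is a power of $2$ and $t=\Lambda\ell^2$, then
\[
t^m\ell^d\sum_{\ell(Q)=\ell}\cp_Q\big(Q\cap\{h\leq-t\}\big)\leq C\int_{\{\varphi=h\}}T^m\wedge\beta^{n-m},
\]
where the sum runs over the dyadic cubes of side $\ell$ in $X$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We first prove that
\begin{equation}\label{eq:reverse}
\int_{\{\varphi<0\}}T^n\leq C\Lambda^{n-m}\int_{\{\varphi=h\}}T^m\wedge\beta^{n-m}.
\end{equation}
The functions $h_\varepsilon(z)=\min_a\big(h(z+a)+|a|^2/\varepsilon\big)$ are semiconcave, lie below $h$, and converge uniformly to $h$. Let $\varphi_\varepsilon$ and $T_\varepsilon$ be associated with $h_\varepsilon$ as $\varphi$ and $T$ are with $h$. Then $\varphi_\varepsilon\leq\varphi$, and $\varphi_\varepsilon\to\varphi$ uniformly. By Lemma~\ref{lem:envelope}, $\varphi_\varepsilon\in C^{1,1}$, and on $\{\varphi_\varepsilon<0\}$ the measure $T_\varepsilon^n$ is carried by $Z_\varepsilon=\{\varphi_\varepsilon=h_\varepsilon<0\}$.

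Let $z\in Z_\varepsilon$ be a point at which $\varphi_\varepsilon$ is twice differentiable, and let $a$ realize the minimum defining $h_\varepsilon(z)$. Then $h(z+a)<0$, and
\[
\varphi_\varepsilon(y-a)-|a|^2/\varepsilon\leq h(y)\quad\text{for all }y,
\]
with equality at $y=z+a$. As a test function, take the second order Taylor polynomial of the left-hand side minus $\delta|y-z-a|^2$, and let $\delta\to0$. Since $\Gamma_m^\circ$ is open, we obtain
\[
T_\varepsilon(z)-4\Lambda\beta=dd^c\varphi_\varepsilon(z)-3\Lambda\beta\notin\Gamma_m^\circ.
\]

Let $\lambda_1\geq\dots\geq\lambda_n\geq0$ be the eigenvalues of $T_\varepsilon(z)$ with respect to $\beta$. A form with $m$ eigenvalues equal to $R$ and the others equal to $-4$ belongs to $\Gamma_m^\circ$ when $R=R(n,m)$ is large. Hence $\lambda_m\leq(R+4)\Lambda$, and
\[
\lambda_1\cdots\lambda_n\leq C\Lambda^{n-m}\lambda_1\cdots\lambda_m.
\]
Thus $T_\varepsilon^n\leq C\Lambda^{n-m}T_\varepsilon^m\wedge\beta^{n-m}$ almost everywhere on $Z_\varepsilon$.

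Fix $\delta>0$. For small $\varepsilon$ we have $Z_\varepsilon\subset\{h-\varphi\leq\delta\}$, and so
\[
\int_{\{\varphi<0\}}T_\varepsilon^n\leq C\Lambda^{n-m}\int_{\{h-\varphi\leq\delta\}}T_\varepsilon^m\wedge\beta^{n-m}.
\]
The set on the left is open and the set on the right is compact. By weak convergence, the same inequality holds for $T$. Letting $\delta\to0$ gives \eqref{eq:reverse}.

\emph{Step 2.} The cubes of side $\ell$ can be divided into at most $C$ families, in each of which the balls $2B_Q$ are disjoint. It suffices to treat one family. For each of its cubes, let $-1\leq w_Q\leq0$ be plurisubharmonic in $2B_Q$. Put $x_Q=|z-a_Q|^2/(n\ell)^2$, where $a_Q$ is the center of $Q$.

Fix a smooth function $\theta$ on $[0,4]$ such that $\max(0,x-2)\leq\theta(x)\leq2$, and $\theta(x)=x-2$ for $x\geq3$. The function $\max(w_Q,x_Q-2)-\theta(x_Q)$ takes values in $[-3,0]$ and has compact support in $2B_Q$. Extend it by zero, and define
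\[
\psi=ct\sum_Q\big(\max(w_Q,x_Q-2)-\theta(x_Q)\big).
\]
We have $t\,dd^c\theta(x_Q)\leq C\Lambda\beta$, and $\max(w_Q,x_Q-2)=w_Q$ on $B_Q$. For a small constant $c$, it follows that $-t/2\leq\psi\leq0$, that $\Lambda\beta+dd^c\psi\geq0$ on $X$, and that $\Lambda\beta+dd^c\psi\geq ct\,dd^cw_Q$ on $B_Q$.

Since $\{h\leq-t\}\subset\{\varphi<\psi\}\subset\{\varphi<0\}$, the comparison principle on $X$ gives
\[
(ct)^n\sum_Q\int_{Q\cap\{h\leq-t\}}(dd^cw_Q)^n\leq\int_{\{\varphi<\psi\}}(\Lambda\beta+dd^c\psi)^n\leq\int_{\{\varphi<0\}}T^n.
\]
Take the supremum over the functions $w_Q$ and apply \eqref{eq:reverse}. The theorem follows, because $t^n\Lambda^{m-n}=t^m\ell^d$.
\end{proof}

For the increments of the partial balayage, the maximum principle transfers the right-hand side to the measures $\mu_j$.

\begin{corollary}\label{cor:increment}
With the notation of Lemma~\ref{lem:energy}, let $j\geq0$ and $k\geq1$, and put $t=4^{-k}$ and $\ell=2^{-j-k}$. Then
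\[
t^m\ell^d\sum_{\ell(Q)=\ell}\cp_Q\big(Q\cap\{g_j\geq2t\}\big)\leq C\mu_j(\{g_j\geq t\}).
\]
\end{corollary}

\begin{proof}
Put $\Lambda=4^j$ and $h=t-g_j$, so that $t=\Lambda\ell^2$. The set $\{h\leq0\}$ lies in the open set $U=\{v_\Lambda>u\}$. By Lemma~\ref{lem:balayage}(4), Theorem~\ref{thm:key} applies to $h$. Let $\varphi$ and $T$ be as in that theorem, and put $w=v_\Lambda+\varphi-t$. On $U$,
\[
\beta_w=(\beta_{v_\Lambda}-\Lambda\beta)+T
\]
is a sum of two $m$-positive currents with continuous potentials. Hence $w$ is $(\beta,m)$-subharmonic in $U$, and $T^m\wedge\beta^{n-m}\leq\HB(w)$ there.

Furthermore, $w\leq v_{4\Lambda}$, with equality on $\{\varphi=h\}\subset\{g_j\geq t\}\subset U$. By \eqref{eq:maxprinciple},
\[
\int_{\{\varphi=h\}}T^m\wedge\beta^{n-m}\leq\int_{\{\varphi=h\}}\HB(v_{4\Lambda})\leq\mu_j(\{g_j\geq t\}).\qedhere
\]
\end{proof}

\section{Decomposition of the Hessian capacity}\label{sec:decomposition}

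In this section we sum the estimate of Corollary~\ref{cor:increment} over all levels and scales, and then apply the result to measures.

\subsection{The Frostman theorem}{\ }

\bigskip

\noindent{\bf Theorem~A.} \emph{Let $K\subset\B$ be compact, and let $M>\CAP_m(K,\B)$. There are Borel sets $E_{Q,k}\subset Q$, indexed by $Q\in\D$ and integers $k\geq1$, such that
\begin{enumerate}
\item $\sum_{Q,k}4^{-k}\one_{E_{Q,k}}\geq\frac18$ on $K$;
\item $\sum_{Q,k}4^{-(m+1)k}\,\ell(Q)^d\cp_Q(E_{Q,k})\leq C(n,m)\,M$.
\end{enumerate}
Moreover, for $K\subset\frac12\B$ and $s>d$,
\[
C(n,m,s)^{-1}\,\mathcal P^s(K)\leq\CAP_m(K,\B)\leq C(n,m)\,\mathcal P^d(K).
\]}

\begin{proof}
Choose $f\in C_c^\infty(\B)$ with $0\leq f\leq1$, $f=1$ on $K$, and $\CAP_m(\supp f,\B)<M$. Let $u$ be the largest $(\beta,m)$-subharmonic function on $X$ below $-f$. Then $-1\leq u\leq0$, and $u=-1$ on $K$. By Lemma~\ref{lem:envelope}, $u\in C^{1,1}(X)$ and $\HB(u)$ is carried by $\{u=-f\}$. The function $(u+|z|^2-1)/2$ is a competitor for the capacity in $\B$, so
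\begin{equation}\label{eq:energyM}
\int_X(-u)\HB(u)=\int_\B f\HH(u+|z|^2)\leq2^mM.
\end{equation}

Let $g_j$ and $\mu_j$ be given by Lemma~\ref{lem:energy}. If $\ell(Q)=2^{-j-k}$ with $j\geq0$, put
\[
E_{Q,k}=K\cap Q\cap\{g_j\geq2\cdot4^{-k}\}.
\]
Otherwise let $E_{Q,k}$ be empty. For every $g\in[0,1]$,
\[
\frac g8\leq\sum_{k\geq1}4^{-k}\one_{\{g\geq2\cdot4^{-k}\}}\qquad\text{and}\qquad\sum_{k\geq1}4^{-k}\one_{\{g\geq4^{-k}\}}\leq\frac{4g}3.
\]
Since $\sum_jg_j=1$ on $K$, the first inequality gives (1). By Corollary~\ref{cor:increment} and the second inequality, the sum in (2) is at most
\[
C\sum_{j\geq0}\sum_{k\geq1}4^{-k}\mu_j(\{g_j\geq4^{-k}\})\leq C\sum_{j\geq0}\int_Xg_j\,d\mu_j.
\]
Now (2) follows from Lemma~\ref{lem:energy} and \eqref{eq:energyM}.

The bound $\CAP_m(K,\B)\leq C\mathcal P^d(K)$ follows from subadditivity and Lemma~\ref{lem:cap}(3). For the other bound, put $\eta=(s-d)/(m+1)$ and choose $c>0$ so that $\frac43c\sum_{i\geq0}2^{-i\eta}<\frac18$. At any point, the pairs $(Q,k)$ with $4^{-k}<c\,\ell(Q)^\eta$ contribute less than $\frac18$ to the sum in (1). The remaining sets $E_{Q,k}$ therefore cover $K$. For them,
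\[
\ell(Q)^s\leq c^{-m-1}4^{-(m+1)k}\ell(Q)^d,
\]
and (2) gives $\mathcal P^s(K)\leq C(n,m,s)M$. Finally, let $M$ decrease to $\CAP_m(K,\B)$.
\end{proof}

By duality we obtain an inequality of Wolff type. For a measure $\mu$, let $\|\mu\|_Q\in[0,\infty]$ be the least constant such that $\mu\leq\|\mu\|_Q\cp_Q$ on the Borel subsets of $Q$. It takes the place of $\mu(Q)$ in the classical inequality.

\begin{corollary}
Assume that $W=\sum_{Q\in\D}\|\mu\|_Q^{1+1/m}\ell(Q)^{-d/m}$ is finite. Then $\mu(K)^{m+1}\leq CW^m\CAP_m(K,\B)$ for every compact set $K\subset\B$.
\end{corollary}

\begin{proof}
Define $b_Q\geq0$ by $b_Q^{m+1}=\sum_k4^{-(m+1)k}\cp_Q(E_{Q,k})$. Separating the terms with $4^{-k}\leq b_Q$ from the others, and using $\cp_Q\leq C$, we find that $\sum_k4^{-k}\cp_Q(E_{Q,k})\leq Cb_Q$. By Theorem~A and H\"older's inequality,
\[
\mu(K)\leq C\sum_Q\|\mu\|_Qb_Q\leq CW^{\frac m{m+1}}\Big(\sum_Q\ell(Q)^db_Q^{m+1}\Big)^{\frac1{m+1}}\leq CW^{\frac m{m+1}}M^{\frac1{m+1}}.\qedhere
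\]
\end{proof}

\subsection{Trace inequalities}

A point may belong to sets $E_{Q,k}$ at many different scales. However, by Lemma~\ref{lem:cap}(1), a change of scale affects $\cp_Q$ only logarithmically, while it changes $\ell(Q)^d$ by a power. Pieces at distant scales therefore have small overlap, and this is why no loss occurs in the next estimate.

\begin{proposition}\label{prop:trace}
Let $\kappa>1$, and let $\mu$ be a finite measure on $\B$ such that $\mu(E)\leq A\big(\ell(Q)^d\cp_Q(E)\big)^\kappa$ for all Borel sets $E\subset Q\in\D$. Then
\[
\mu(E)\leq C(n,m,\kappa)\,A\CAP_m(E,\B)^\kappa\qquad\text{for all Borel sets }E\subset\B.
\]
\end{proposition}

\begin{proof}
We may assume that $A=1$ and that $E=K$ is compact. Constants may now depend on $\kappa$. Take $M$ and $E_{Q,k}$ from Theorem~A, and put $\gamma_{Q,k}=\ell(Q)^d\cp_Q(E_{Q,k})$. Then
\[
\mu(E_{Q,k})\leq\gamma_{Q,k}^\kappa,\qquad\sum_Q\gamma_{Q,k}\leq M_k:=C4^{(m+1)k}M.
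\]
Put $\lambda=2\kappa(m+1)+1$, so that $2^{-\lambda k}M_k^\kappa\leq C2^{-k}M^\kappa$. Let $a=\lambda/(\kappa-1)$ and $b=2a+\lambda$.

Fix $k$. Call $Q$ \emph{heavy} if $\gamma_{Q,k}>2^{-ak}M_k$, and \emph{light} otherwise. There are at most $2^{ak}$ heavy cubes, and
\[
\sum_{Q\text{ light}}\mu(E_{Q,k})\leq(2^{-ak}M_k)^{\kappa-1}M_k=2^{-\lambda k}M_k^\kappa.
\]
If $Q'\subset Q$ and $\ell(Q')=2^{-i}\ell(Q)$, then the hypothesis for $Q'$ and Lemma~\ref{lem:cap}(1) give
\[
\mu(E_{Q,k}\cap Q')\leq\big(C2^{-id}(1+i)^n\gamma_{Q,k}\big)^\kappa\leq C2^{-i}M_k^\kappa.
\]

Let $Z_k$ be the union of the sets $E_{Q,k}$ with $Q$ light, and of the sets $E_{Q,k}\cap Q'$ with $Q'\subset Q$ both heavy and $\ell(Q')\leq2^{-bk}\ell(Q)$. The two preceding estimates show that
\[
\mu(Z_k)\leq\big(2^{-\lambda k}+C2^{2ak-bk}\big)M_k^\kappa\leq C2^{-k}M^\kappa.
\]
By construction, a point outside $Z_k$ belongs to $E_{Q,k}$ for at most $bk+1$ cubes $Q$.

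Choose $k_0=k_0(m,\kappa)$ such that $\sum_{k>k_0}(bk+1)4^{-k}<\frac18$. By Theorem~A(1), every point of $K\setminus\bigcup_kZ_k$ belongs to some $E_{Q,k}$ with $k\leq k_0$. Hence
\[
\mu(K)\leq\sum_{k\geq1}\mu(Z_k)+\sum_{k\leq k_0}M_k^\kappa\leq CM^\kappa.
\]
Letting $M$ decrease to $\CAP_m(K,\B)$ completes the proof.
\end{proof}

\bigskip

\noindent{\bf Theorem~B.} \emph{Let $\mu$ be a finite measure with compact support in an $m$-hyperconvex domain $\Omega\subset\B$, and let $\kappa>1$. The following are equivalent, each inequality being required for some finite constant:
\begin{enumerate}
\item $\mu(E)\leq A_1\big(\ell(Q)^d\cp_Q(E)\big)^\kappa$ for all $Q\in\D$ and Borel sets $E\subset Q$;
\item $\mu(E)\leq A_2\CAP_m(E,\Omega)^\kappa$ for all Borel sets $E\subset\Omega$;
\item $\int_\Omega(-u)^{\kappa(m+1)}d\mu\leq A_3\big(\int_\Omega(-u)\HH(u)\big)^\kappa$ for all $u\in\mathcal E^0_m(\Omega)$.
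\end{enumerate}}

\begin{proof}
Since $\CAP_m(E,\B)\leq\CAP_m(E,\Omega)$, Proposition~\ref{prop:trace} shows that (1) implies (2). The converse follows from Lemma~\ref{lem:cap}(3) with $F=\supp\mu$.

For smooth domains, the equivalence of (2) and (3) is contained in \cite[Theorem~1.1]{WZ}. We include the short argument. The comparison principle gives
\[
t^m\CAP_m(\{u<-2t\},\Omega)\leq\int_{\{u<-t\}}\HH(u),\qquad t>0.
\]
Assuming (2), we obtain
\begin{align*}
\int(-u)^{\kappa(m+1)}d\mu&\leq C\sum_{i\in\mathbb Z}\Big(2^{i(m+1)}\CAP_m(\{u<-2^{i+1}\},\Omega)\Big)^\kappa\\
&\leq C\Big(\sum_{i\in\mathbb Z}2^i\int_{\{u<-2^i\}}\HH(u)\Big)^\kappa\leq C\Big(\int(-u)\HH(u)\Big)^\kappa,
\end{align*}
with $C$ depending also on $A_2$ and $\kappa$.

Conversely, let $K\subset\Omega$ be compact, and apply (3) to the relative extremal function of a compact neighborhood $K'$ of $K$. This gives $\mu(K)\leq A_3\CAP_m(K',\Omega)^\kappa$. Letting $K'$ decrease to $K$ yields (2).
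\end{proof}

\begin{remark}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ do not use the compactness of the support. By \eqref{eq:moderate} and scaling, Lebesgue measure satisfies (1) with $\kappa=\frac n{n-m}$. The volume--capacity inequality of~\cite{DK14}, proved there for $\kappa<\frac n{n-m}$, thus holds at the endpoint, and so does the corresponding Sobolev inequality.
\end{remark}

\section{Integrability with respect to singular measures}\label{sec:integrability}

Theorem~B does not by itself give the optimal integrability of general $m$-subharmonic functions. The capacity of $\{u<-t\}$ may decay like $t^{-1}$ instead of $t^{-m}$, as it does for $u=\log|z_1|$. We first show that this loss comes only from very thin parts of the sublevel set.

\subsection{Thick parts of sublevel sets}

A factor $|\log r|^n$ like the one below also appears in \cite[Proposition~3.2]{PSWZ}, where it is obtained by a different argument. Here it is the reciprocal of the Bedford--Taylor capacity of a small ball.

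\begin{lemma}\label{lem:thick}
Let $F\subset\frac14\overline\B$ be compact, and let $0<r\leq\frac18$. Assume that $u\in\SH(\B)$, $u\leq0$, and $u\leq-1$ on $\{\dist(\cdot,F)<r\}$. Then
\[
\CAP_m(F,\B)\leq C\big(\|u\|_{L^1(\B)}|\log r|^n\big)^m.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is non-empty, so that $\|u\|_{L^1}\geq cr^{2n}$. Put $f=\max(1-\dist(\cdot,F)/r,0)$, and let $w$ be the largest function in $\SH(\B)$ below $-f$. With $\rho=2(|z|^2-1)$, we have $\max(u,\rho,-1)\leq w<0$.

We use the translation argument of Walsh~\cite{Wal68}. Extended by $\rho$ outside $\B$, the function $w$ is $m$-subharmonic on $\C^n$ and lies below $-f+\max(\rho,0)$. For $|a|\leq1$, the function $w(\cdot+a)-C|a|/r$ is therefore a competitor in $\B$. Thus $w$ is Lipschitz with constant $C/r$.

Outside $\supp f$ we have $\HH(w)=0$. Moreover, $w$ is a $0$-supersolution there, since otherwise it could be raised as in the proof of Lemma~\ref{lem:balayage}(3).

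Let $S=\{\frac12<|z|<1\}$ and $\delta(z)=\dist(z,\partial S)$. Let $z_0\in S$ maximize $\delta^{2n}|w|$, and put $\delta_0=\delta(z_0)$ and $D=|w(z_0)|\leq1$. We claim that
\begin{equation}\label{eq:shell}
\delta_0^{2n}D\leq C\|u\|_{L^1}|\log r|^n.
\end{equation}
This is clear if $D\leq r^{2n}$, so assume that $D>r^{2n}$. The function
\[
W(\zeta)=D^{-1}w(z_0+\delta_0\zeta/2),\qquad\zeta\in\B,
\]
satisfies $W(0)=-1$ and $-4^n\leq W\leq0$. Put $\Lambda=4^{n+1}$, and define
\[
h=\min\big(W+\tfrac12+\Lambda|\zeta|^2,\,1\big)\ \text{ on }\B,\qquad h=1\ \text{ on }X\setminus\B.
\]
Then $h$ is continuous, and it is a $\Lambda$-supersolution on $\{h<0\}$. Also, $\{h\leq0\}\subset\{|\zeta|\leq\frac12,\ W\leq-\frac12\}$.

Apply Theorem~\ref{thm:key} with $t=\frac14$ and $\ell=2^{-n-2}$. By the Lipschitz bound, $h\leq-\frac14$ on $B(0,crD)$. The part of this ball in the cube $[0,\ell)^{2n}$ contains a ball of comparable radius. By Lemma~\ref{lem:cap}(1), the left-hand side in Theorem~\ref{thm:key} is therefore at least $c|\log r|^{-n}$. The envelope satisfies $-4^n\leq\varphi\leq0$, and $\{\varphi=h\}\subset\{h\leq0\}$. By \eqref{eq:CLN}, the right-hand side is at most
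\[
C\int_{\{|\zeta|\leq1/2\}}|W|\HH(\varphi+\Lambda|\zeta|^2)\leq C\|W\|_{L^1(\B)}\leq\frac{C\|u\|_{L^1}}{\delta_0^{2n}D}.
\]
This proves \eqref{eq:shell}.

Consequently, $|w|\leq\varepsilon:=C\|u\|_{L^1}|\log r|^n$ on the shell $\{\frac58<|z|<\frac78\}$. Let $\chi\in C_c^\infty(\frac78\B)$ be equal to $1$ near $\frac58\overline\B$. Since $w=-1$ on $F$ and $w$ vanishes on $\partial\B$, the comparison principle gives
\[
\CAP_m(F,\B)\leq\int_\B\HH(w)=\int w\,dd^c\chi\wedge(dd^cw)^{m-1}\wedge\beta^{n-m}.
\]
The last integral is at most $C\varepsilon^m$, by \eqref{eq:CLN} applied to $w/\varepsilon$ in the shell.
\end{proof}

\subsection{Optimal integrability}{\ }

\bigskip

\noindent{\bf Theorem~C.} \emph{Let $\mu$ be a finite measure with compact support in a domain $\Omega\subset\B$, and let $s>d$. Assume that $\mu(B(z,r))\leq Cr^s$ for all balls, and that $\mu\leq C_N\CAP_n(\cdot,\B)^N$ for every $N$. Then, for $0<p<ms/d$,
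\[
\Big(\int|u|^p\,d\mu\Big)^{1/p}\leq C_p\|u\|_{L^1(\Omega)}\qquad\text{for all } u\in\SH(\Omega),\ u\leq0.
\]}

\begin{proof}
Both hypotheses survive restriction to a small ball followed by a dilation, because capacity increases when the domain shrinks. We may thus assume that $\Omega=\B$, $\supp\mu\subset\frac14\overline\B$, and $\|u\|_{L^1(\B)}=1$. Put $p_0=ms/d$. It suffices to prove that $\mu(\{u<-t\})\leq C_pt^{-p}$ for every $p<p_0$ and all large $t$. In this proof, constants may depend on $\mu$ and on the auxiliary exponents, but not on $u$ or $t$.

\emph{Step 1.} Let $\nu\leq\mu$ be a measure such that $\nu(Q)\leq A\ell(Q)^\sigma$ for all $Q\in\D$, where $\sigma>d$. Let $0<\eta<1-d/\sigma$, and put $\kappa=(1-\eta)\sigma/d>1$. For $E\subset Q$, Lemma~\ref{lem:cap}(3) and the second hypothesis give $\nu(E)\leq C_\eta\cp_Q(E)^{\kappa/\eta}$. Hence
\[
\nu(E)\leq\nu(Q)^{1-\eta}\nu(E)^\eta\leq C_\eta A^{1-\eta}\big(\ell(Q)^d\cp_Q(E)\big)^\kappa.
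\]
By Proposition~\ref{prop:trace}, for all Borel sets $E\subset\B$,
\begin{equation}\label{eq:nu}
\nu(E)\leq C_\eta A^{1-\eta}\CAP_m(E,\B)^{(1-\eta)\sigma/d},
\end{equation}
where $C_\eta$ does not depend on $\nu$ or $A$.

\emph{Step 2.} Fix $0<\varepsilon<1-d/s$. Put $\sigma=(s+d)/2$, $b=p_0/(s-\sigma)$, and $r_0=t^{-b}$. Let $F$ be the closure of the set of $z\in\supp\mu$ such that the mean of $|u|$ over $B(z,r)$ is at least $t^{1-\varepsilon}$ for some $r\in[r_0,\frac18]$.

For such $z$ and $r$, and for $y\in B(z,r)$, the submean inequality on $B(y,2r)$ gives $u(y)\leq-4^{-n}t^{1-\varepsilon}$. By Lemma~\ref{lem:thick},
\[
\CAP_m(F,\B)\leq Ct^{-m(1-\varepsilon)}(\log t)^{nm}.
\]
Applying \eqref{eq:nu} to $\mu$, with $s$ in place of $\sigma$ and with $\eta=\varepsilon$, we get
\begin{equation}\label{eq:muF}
\mu(F)\leq Ct^{-(1-\varepsilon)^2p_0}(\log t)^{np_0}.
\end{equation}

\emph{Step 3.} Let $G=(\supp\mu\cap\{u<-t\})\setminus F$, and let $\nu=\one_G\mu$. The number $A=\sup_{Q\in\D}\nu(Q)\ell(Q)^{-\sigma}$ is finite, and $\mu(G)\leq4^nA$. We claim that $A\leq Ct^{-p_0}$.

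Assume that $A>0$, and choose a cube $Q$ of side $\ell$ with $A\ell^\sigma\leq2\nu(Q)$. If $\ell\leq r_0$, then $A\leq Cr_0^{s-\sigma}=Ct^{-p_0}$. Suppose now that $\ell>r_0$. Then
\begin{equation}\label{eq:GQ}
\CAP_m(G\cap Q,\B)\leq Ct^{-\varepsilon}\ell^d.
\end{equation}
Indeed, if $4n\ell\leq\frac18$, take $z\in G\cap Q$. We have $Q\subset B(z,2n\ell)$, and the mean of $|u|$ over $B(z,4n\ell)$ is less than $t^{1-\varepsilon}$, because $z\notin F$. Since $|u|>t$ on $G$, the inequality \eqref{eq:CLN}, rescaled to these two balls, gives \eqref{eq:GQ}. If $4n\ell>\frac18$, then \eqref{eq:CLN} in $\B$ gives $\CAP_m(G,\B)\leq C/t$, which is enough.

By \eqref{eq:nu} and \eqref{eq:GQ},
\[
\nu(Q)\leq C_\eta(A\ell^\sigma)^{1-\eta}t^{-\varepsilon}\leq2C_\eta\,\nu(Q)^{1-\eta}t^{-\varepsilon}.
\]
Thus $\nu(Q)\leq Ct^{-\varepsilon/\eta}$, and $A\leq2r_0^{-\sigma}\nu(Q)\leq Ct^{b\sigma-\varepsilon/\eta}$. The claim follows on choosing $\eta$ so small that $\varepsilon/\eta\geq b\sigma+p_0$.

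Finally, $\mu(\{u<-t\})\leq\mu(F)+\mu(G)$. Since $\varepsilon$ in \eqref{eq:muF} is arbitrarily small, the proof is complete.
\end{proof}

\subsection{Generic submanifolds}

The metric condition for polarity is elementary; compare~\cite{Lu15}. We record it in the form that we need.

\begin{lemma}\label{lem:finite}
A compact set of finite $d$-dimensional Hausdorff measure is $m$-polar.
\end{lemma}

\begin{proof}
Let $w$ be $m$-subharmonic near the set, with $-1\leq w\leq0$. By \eqref{eq:CLN} and scaling,
\[
r^{-d}\HH(w)(B(z,r))\leq Cr^{-2n}\|w-w(z)\|_{L^1(B(z,2r))}.
\]
The right-hand side tends to $0$ with $r$ at every point $z$, by upper semicontinuity and the submean inequality. A measure whose $d$-dimensional density vanishes everywhere gives no mass to sets of finite $d$-dimensional Hausdorff measure. Hence the set has capacity zero.
\end{proof}

\bigskip

\noindent{\bf Theorem~D.} \emph{Let $Y\subset\B$ be a generic $C^3$ submanifold of real codimension $q\geq1$. Then $Y$ is $m$-polar if and only if $q\geq2m$. If $q<2m$, then $m$-polar sets have zero volume in $Y$, and $\SH(\B)\subset L^p_{\rm loc}(Y)$ holds exactly when}
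\[
p<\frac{m(2n-q)}{2(n-m)}.
\]

\begin{proof}
Put $s=2n-q$. If $q\geq2m$, then $s\leq d$, and Lemma~\ref{lem:finite} applies to the compact subsets of $Y$. Since a countable union of $m$-polar sets is $m$-polar, so is $Y$.

Assume that $q<2m$, so that $s>d$. Let $\mu$ be the volume measure of $Y$ restricted to a compact subset. It satisfies $\mu(B(z,r))\leq Cr^s$, and it is moderate by \cite[Corollary~1.2]{Vu18}. In view of \eqref{eq:moderate}, Theorem~C applies. Hence every function that is $m$-subharmonic near a point of $Y$ is locally in $L^p(Y)$ for $p<ms/d$. In particular it is finite almost everywhere on $Y$, so $m$-polar sets have zero volume in $Y$.

For $a\in Y$, the function $-|z-a|^{-d/m}$ is $m$-subharmonic and does not belong to $L^{ms/d}_{\rm loc}(Y)$. The range of $p$ is therefore optimal.
\end{proof}

\begin{remark}
The same argument applies to fractal sets. Let $L\subset\C$ be compact and Ahlfors regular of dimension $a>0$, and let $\nu$ be the $a$-dimensional Hausdorff measure on $L$. Its logarithmic potential $U$ is H\"older continuous, and $\nu^{\otimes n}$ is a constant multiple of the Monge--Amp\`ere measure of $U(z_1)+\dots+U(z_n)$. After a dilation, $\nu^{\otimes n}$ is thus a moderate measure in $\B$. By Theorem~C and Lemma~\ref{lem:finite}, the product $L^n$ is $m$-polar if and only if $na\leq2(n-m)$.
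\end{remark}

\begin{thebibliography}{99}

\bibitem{Ada71} D.~R. Adams, \emph{Traces of potentials arising from translation invariant operators}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{25} (1971), 203--217.

\bibitem{AH96} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss. 314, Springer, 1996.

\bibitem{AC20} P. \AA hag and R. Czy\.z, \emph{Poincar\'e- and Sobolev-type inequalities for complex $m$-Hessian equations}, Results Math. \textbf{75} (2020); arXiv:1908.10135.

\bibitem{ACLR} P. \AA hag, R. Czy\.z, C.~H. Lu, and A. Rashkovskii, \emph{Kiselman minimum principle and rooftop envelopes in complex Hessian equations}, arXiv preprint, May 2024.

\bibitem{AT84} H.~J. Alexander and B.~A. Taylor, \emph{Comparison of two capacities in $\C^n$}, Math. Z. \textbf{186} (1984), 407--417.

\bibitem{BT82} E. Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

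\bibitem{Blo93} Z. B\l ocki, \emph{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. \textbf{41} (1993), 151--157.

\bibitem{Blo05} Z. B\l ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier \textbf{55} (2005), 1735--1756.

\bibitem{CM} J. Chu and N. McCleerey, \emph{Lelong numbers of $m$-subharmonic functions along submanifolds}, arXiv:2204.01963.

\bibitem{DK14} S. Dinew and S. Ko\l odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE \textbf{7} (2014), 227--244.

\bibitem{DNS10} T.-C. Dinh, V.-A. Nguy\^en, and N. Sibony, \emph{Exponential estimates for plurisubharmonic functions and stochastic dynamics}, J. Differential Geom. \textbf{84} (2010), 465--488.

\bibitem{Fro35} O. Frostman, \emph{Potentiel d'\'equilibre et capacit\'e des ensembles avec quelques applications \`a la th\'eorie des fonctions}, thesis, Lund, 1935.

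\bibitem{GL} V. Guedj and C.~H. Lu, \emph{Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.

\bibitem{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts Math. 26, European Mathematical Society, 2017.

\bibitem{GS94} B. Gustafsson and M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. \textbf{22} (1994), 1221--1245.

\bibitem{HW83} L.~I. Hedberg and T.~H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983), 161--187.

\bibitem{Lab02} D.~A. Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002), 1--49.

\bibitem{Lu15} C.~H. Lu, \emph{A variational approach to complex Hessian equations in $\C^n$}, J. Math. Anal. Appl. \textbf{431} (2015), 228--259.

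\bibitem{LN15} C.~H. Lu and V.-D. Nguyen, \emph{Degenerate complex Hessian equations on compact K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{64} (2015), 1721--1745.

\bibitem{PSWZ} K. Pang, H. Sun, Z. Wang, and X. Zhou, \emph{Optimal integrability of $m$-subharmonic functions and complex Hessian equations}, arXiv:2612.11316.

\bibitem{PV08} N.~C. Phuc and I.~E. Verbitsky, \emph{Quasilinear and Hessian equations of Lane--Emden type}, Ann. of Math. (2) \textbf{168} (2008), 859--914.

\bibitem{Pin74} S.~I. Pinchuk, \emph{A boundary uniqueness theorem for holomorphic functions of several complex variables}, Mat. Zametki \textbf{15} (1974), 205--212.

\bibitem{Sad76} A. Sadullaev, \emph{A boundary uniqueness theorem in $\C^n$}, Mat. Sb. \textbf{101(143)} (1976), 568--583.

\bibitem{SA12} A. Sadullaev and B. Abdullaev, \emph{Potential theory in the class of $m$-subharmonic functions}, Proc. Steklov Inst. Math. \textbf{279} (2012), 155--180.

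\bibitem{Vu18} D.-V. Vu, \emph{Complex Monge--Amp\`ere equation for measures supported on real submanifolds}, Math. Ann. \textbf{372} (2018), 321--367; arXiv:1608.02794.

\bibitem{Wal68} J.~B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem{WZ} J. Wang and B. Zhou, \emph{Trace inequalities, isocapacitary inequalities and regularity of the complex Hessian equations}, arXiv:2201.02061.

\end{thebibliography}

\end{document}
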